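\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[unicode,hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sh}{sh}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
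\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Lattice points and mixed volumes]{Lattice points, volume and successive minima: a short proof by mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang and Xue recently confirmed a conjecture of Betke, Henk and Wills by showing that
$$\#(K\cap\Lambda)\le\frac{\vol_n(K)}{\det\Lambda}\prod_{i=1}^n\left(1+\frac{i\lambda_i}{2}\right)$$
for a convex body $K\subset\R^n$ and a full-rank lattice $\Lambda$, the $\lambda_i$ being the successive minima of $(K-K)/2$. They also found all extremal bodies. We give a short proof of both statements. The right-hand side is read as a mixed volume, and the lattice points are counted by an induction modelled on Pascal's rule. Only the formal properties of mixed volumes are used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

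A convex body in $\R^n$ is a compact convex set with interior points. Given a convex body $K$ and a full-rank lattice $\Lambda$, write $\G(K,\Lambda)=\#(K\cap\Lambda)$ and $K_s=\frac12(K-K)$. For $1\le i\le n$, the successive minimum $\lambda_i(K_s,\Lambda)$ is the least $\rho>0$ for which $\rho K_s$ contains $i$ linearly independent points of $\Lambda$.

Minkowski's second theorem estimates the volume of $K$ by these numbers, and Betke, Henk and Wills \cite{BHW} began the study of its analogues for $\G(K,\Lambda)$. One of their conjectures, recorded in \cite[Conjecture 2]{FL}, bounds the ratio of the lattice-point count to the volume. Freyer and Lucas \cite{FL} settled this upper bound in the plane. In higher dimensions they obtained it with the coefficient $i$ in \eqref{eq:main} below replaced by $n$. The conjectured form, together with its equality cases, is due to Wang and Xue \cite[Theorem 1.1]{WX}.

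\begin{theorem}[Wang--Xue]\label{thm:main}
Let $K\subset\R^n$ be a convex body and $\Lambda$ a full-rank lattice. Then
\begin{equation}\label{eq:main}
\G(K,\Lambda)\le\frac{\vol_n(K)}{\det\Lambda}\prod_{i=1}^n\left(1+\frac{i\lambda_i(K_s,\Lambda)}{2}\right).
\end{equation}
The two sides are equal exactly when $K=\bt+m\conv(\bo,\bb_1,\ldots,\bb_n)$ for a point $\bt\in\Lambda$, a positive integer $m$ and a basis $\bb_1,\ldots,\bb_n$ of $\Lambda$.
\end{theorem}

The proof in \cite{WX} is the only one known to us. It passes to a fully shifted body by a compactness argument and packs cells into every coordinate section of that body. The resulting estimates are added with weights found from a generating function, and the sum is compared with the product in \eqref{eq:main} by an inequality for permutations of integer compositions.

In this paper the cells, the weights and the permutation inequality are replaced by one estimate. Let $\Delta_i=\conv(\bo,\be_1,\ldots,\be_i)$, and let $\V$ denote mixed volume. If a finite set $X\subset\Z_{\ge0}^n$ is shifted in the sense of Definition~\ref{def:shifted} and $P=\conv X$, then
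\begin{equation}\label{eq:key}
\#X\le\V(P+\Delta_1,\,P+2\Delta_2,\,\ldots,\,P+n\Delta_n).
\end{equation}
This is proved by removing the bottom layer of $X$. The $i$th argument in \eqref{eq:key} accounts for the $i$th factor in \eqref{eq:main}, so monotonicity finishes the proof. Since only the finite set $X$ has to be shifted, the compactness argument is not needed either.

The reduction to \eqref{eq:key} rests on earlier ideas. The coordinate shakings of Lemma~\ref{lem:FL} come from \cite[Theorem 3.1]{FL}. Diagonal shakings were used in the plane in \cite{FL} and in all dimensions in \cite[Sect.~3]{WX}, and stopping them by an integer weight is the usual device of combinatorial shifting \cite{Fr}. Lemma~\ref{lem:reverse}, the last step of the equality case, is \cite[Lemma 6.2]{WX} with the same argument. We prove all of these in the form needed. We have not found \eqref{eq:key} in the literature, but the induction behind it has algebraic precedents: the hyperplane-section method for Hilbert functions, as in \cite{Ch}, and the estimates of mixed multiplicities by colength due to Huneke, Smirnov and Validashti \cite{HSV}. The lower bounds for interior lattice points in \cite{WX} are not considered here.

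The paper is arranged as follows. Sect.~\ref{sec:2} moves $K$ to a body containing a prescribed axial simplex, and Sect.~\ref{sec:3} makes its lattice points shifted. Sect.~\ref{sec:4} proves \eqref{eq:key}. Both parts of Theorem~\ref{thm:main} are deduced in Sect.~\ref{sec:5}.

\section{Reduction by coordinate shakings}\label{sec:2}

Put $a_i=2/\lambda_i(K_s,\Lambda)$, so that $a_1\ge\cdots\ge a_n>0$. There are linearly independent vectors $\bv_1,\ldots,\bv_n\in\Lambda$ with $a_i\bv_i\in K-K$. By the Hermite normal form, $\Lambda$ has a basis in which the matrix with columns $\bv_1,\ldots,\bv_n$ is upper triangular with positive diagonal. Theorem~\ref{thm:main} is invariant under invertible linear maps, so we take this basis as the standard one. Thus $\Lambda=\Z^n$, we write $\G(K)$ for $\G(K,\Z^n)$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:target}
\G(K)\le\vol_n(K)\prod_{i=1}^n\left(1+\frac{i}{a_i}\right).
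\end{equation}
We keep these coordinates throughout, and set
$$S=\conv(\bo,a_1\be_1,\ldots,a_n\be_n)=\Bigl\{\bx\in\R^n_{\ge0}:\sum_{i=1}^n\frac{x_i}{a_i}\le1\Bigr\}.$$

Let $\be_0=\bo$, let $H_j=\{\bx:x_j=0\}$, and let $\pi_j$ be the orthogonal projection onto $H_j$. Fix $0\le i<j\le n$ and put $\bu=\be_j-\be_i$. Each point of $\R^n$ is uniquely of the form $\by+t\bu$ with $\by\in H_j$. Here $t$ is its $j$th coordinate, and the point is integral exactly when $\by$ and $t$ are. The \emph{shaking} $\sh_{ij}L$ of a convex body $L$ is obtained by replacing every nonempty chord $\by+[\alpha(\by),\beta(\by)]\bu$ of $L$ by $\by+[0,\beta(\by)-\alpha(\by)]\bu$.

\begin{lemma}\label{lem:shake}
Let $L$ be a convex body and let $0\le i<j\le n$.
\begin{enumerate}
\item[(i)] $\sh_{ij}L$ is a convex body with the same volume as $L$.
\item[(ii)] If the chord of $L$ over $\by$ has at least $k\ge1$ lattice points, then $\by,\by+\bu,\ldots,\by+(k-1)\bu$ are lattice points of $\sh_{ij}L$. In particular, $\G(\sh_{ij}L)\ge\G(L)$.
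\item[(iii)] If $S\subseteq L$, then $S\subseteq\sh_{ij}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $-\alpha$ and $\beta$ are concave and upper semicontinuous on a compact convex set, hence so is $\beta-\alpha$. With Fubini's theorem this gives (i). In (ii), the point $\by$ is integral and $\beta(\by)-\alpha(\by)\ge k-1$. For (iii), note that $\bx\in S$ implies $\bx-x_j\bu\in S$, because $a_i\ge a_j$ when $i\ge1$. So every chord of $S$ already starts on $H_j$, and $\sh_{ij}S=S$. Shaking clearly preserves inclusion.
\end{proof}

Now put $K_0=K$ and $K_j=\sh_{0j}K_{j-1}$ for $1\le j\le n$. These bodies have equal volumes, and
\begin{equation}\label{eq:chain}
\G(K_0)\le\G(K_1)\le\cdots\le\G(K_n).
\end{equation}

\begin{lemma}[Freyer--Lucas]\label{lem:FL}
One has $S\subseteq K_n\subset\R^n_{\ge0}$.
\end{lemma}

\begin{proof}
The $j$th shaking makes the $j$th coordinate nonnegative and does not change the others, so $K_n\subset\R_{\ge0}^n$. Also $\pi_jK_{j-1}\subseteq K_j$ for every $j$. Fix $i$. As $K$ contains a translate of $[\bo,a_i\bv_i]$, the body $K_{i-1}$ contains the image of that segment under $\pi_{i-1}\cdots\pi_1$. By the triangular form of the $\bv_i$, this image is parallel to $\be_i$ and has length at least $a_i$. Hence $K_i$ contains a segment $[\by,\by+a_i\be_i]$ with $y_1=\cdots=y_i=0$. Applying $\pi_{i+1},\ldots,\pi_n$ gives $[\bo,a_i\be_i]\subseteq K_n$.
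\end{proof}

\section{Compression to a shifted set}\label{sec:3}

The remaining shakings serve to arrange the lattice points. We ask nothing more of the shape of the body around them.

\begin{definition}\label{def:shifted}
A finite set $X\subset\Z^n_{\ge0}$ is \emph{shifted} if
$$\bx-\be_j+\be_i\in X\quad\text{whenever }\bx\in X,\ 0\le i<j\le n,\ x_j\ge1.$$
\end{definition}

Since $\be_0=\bo$, the case $i=0$ says that a positive coordinate may be lowered by one.

\begin{proposition}\label{prop:compress}
There are a convex body $A$ and a set $X\subseteq A\cap\Z_{\ge0}^n$ such that
\begin{equation}\label{eq:pair}
S\subseteq A,\qquad\vol_n(A)=\vol_n(K),\qquad\#X=\G(K),
\end{equation}
and $X$ is shifted.
\end{proposition}

\begin{proof}
By \eqref{eq:chain} and Lemma~\ref{lem:FL}, the body $K_n$ and any $\G(K)$ of its lattice points satisfy \eqref{eq:pair}. Among all pairs $(A,X)$ with $X\subseteq A\cap\Z^n_{\ge0}$ that satisfy \eqref{eq:pair}, take one minimizing the nonnegative integer
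$$\omega(X)=\sum_{\bx\in X}(x_1+2x_2+\cdots+nx_n).$$
Suppose that the condition in Definition~\ref{def:shifted} fails for some $i<j$, and let $\bu=\be_j-\be_i$. On each line $\by+\R\bu$ with $\by\in H_j$, replace the $k$ points of $X$, in order, by $\by,\by+\bu,\ldots,\by+(k-1)\bu$. Call the new set $X'$. Each point has moved by a nonnegative multiple of $\be_i-\be_j$ and still has a nonnegative $j$th coordinate, so $X'\subset\Z_{\ge0}^n$. At least one point has moved, so $\omega(X')<\omega(X)$. By Lemma~\ref{lem:shake}, $X'\subseteq\sh_{ij}A$ and the pair $(\sh_{ij}A,X')$ satisfies \eqref{eq:pair}. This contradicts minimality.
\end{proof}

\section{The mixed-volume inequality}\label{sec:4}

We use the following standard facts \cite[Sect.~5.1 and Theorem 5.3.1]{Sch}. The mixed volume $\V(C_1,\ldots,C_n)$ of nonempty compact convex sets in $\R^n$ is nonnegative and symmetric. In each argument it is monotone under inclusion and linear under Minkowski combinations with nonnegative coefficients. Moreover, $\V(C,\ldots,C)=\vol_n(C)$ and
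\begin{equation}\label{eq:proj}
n\V(C_1,\ldots,C_{n-1},[\bo,\be_n])=\V(\pi_nC_1,\ldots,\pi_nC_{n-1}).
\end{equation}
The right-hand side is taken in $H_n=\R^{n-1}$, and the mixed volume in $\R^0$ is $1$.

For the equality cases we note one consequence. Let $C\subseteq C'$ and $D_i\subseteq D_i'$, and suppose that $\V(C+D_1,\ldots,C+D_n)=\V(C'+D_1',\ldots,C'+D_n')$. Expand both sides into $2^n$ terms. By monotonicity the terms must agree one by one, and in particular
\begin{equation}\label{eq:terms}
\vol_n(C)=\vol_n(C'),\qquad\V(D_1,\ldots,D_n)=\V(D_1',\ldots,D_n').
\end{equation}

For a nonempty compact convex set $C\subset\R^n$, define
\begin{align*}
F_n(C)&=\V\bigl(C+\Delta_1,\ldots,C+(n-1)\Delta_{n-1},\,C+n\Delta_n\bigr),\\
E_n(C)&=\V\bigl(C+\Delta_1,\ldots,C+(n-1)\Delta_{n-1},\,C\bigr),
\end{align*}
with $F_0=1$.

\begin{lemma}\label{lem:pascal}
For $n\ge1$ and every nonempty compact convex set $C\subset\R^n$,
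$$F_n(C)\ge E_n(C)+F_{n-1}(\pi_nC)\qquad\text{and}\qquad E_n(C+\Delta_n)\ge F_n(C).$$
\end{lemma}

\begin{proof}
Write $C_i=C+i\Delta_i$ and $D=\Delta_n$. Since $[\bo,\be_n]\subseteq D$, linearity and \eqref{eq:proj} give
$$F_n(C)-E_n(C)=n\V(C_1,\ldots,C_{n-1},D)\ge F_{n-1}(\pi_nC).$$

For the second inequality we move the copies of $D$ into the last argument, one at a time. For $1\le k\le n$, let
$$W_k=\V(C_1,\ldots,C_{k-1},\,C_k+D,\ldots,C_{n-1}+D,\,C+kD).$$
Then $W_1=E_n(C+D)$ and $W_n=F_n(C)$. For $k<n$, the numbers $W_k$ and $W_{k+1}$ differ only in the $k$th and the last argument. Displaying just these two, we have
\begin{align*}
W_k-W_{k+1}&=\V(C_k+D,\,C+kD)-\V(C_k,\,C+kD+D)\\
&=\V(D,\,C+kD)-\V(D,\,C_k)\ge0,
\end{align*}
because $C_k\subseteq C+kD$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $X\subset\Z^n_{\ge0}$ be a nonempty shifted set and let $P=\conv X$. Then $\#X\le F_n(P)$. If equality holds, $n\ge1$ and $P$ has interior points, then $P=Q+\Delta_n$ for some set $Q\subset\R^n_{\ge0}$.
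\end{proposition}

\begin{proof}
We use induction on $n+\#X$. For $n=0$ both sides are $1$. For $n\ge1$, split $X$ into its bottom layer and the rest, lowered by one step:
$$X_0=X\cap H_n,\qquad Y=\{\by\in\Z^n_{\ge0}:\by+\be_n\in X\}.$$
Both sets are shifted, in $\Z^{n-1}$ and $\Z^n$ respectively, and $\#X=\#X_0+\#Y$. Also $X_0=\pi_nX$ is nonempty, so $\#Y<\#X$, and $F_{n-1}(\pi_nP)\ge\#X_0$ by induction. If $Y$ is empty, the first inequality of Lemma~\ref{lem:pascal} gives $F_n(P)\ge\#X$, and $P$ has no interior points.

Otherwise put $Q=\conv Y$. As $X$ is shifted, $\by+\be_i\in X$ for all $\by\in Y$ and $0\le i\le n$. Hence $Q+\Delta_n\subseteq P$. Lemma~\ref{lem:pascal} and the induction hypothesis now yield
$$F_n(P)-\#X_0\ge E_n(P)\ge E_n(Q+\Delta_n)\ge F_n(Q)\ge\#Y,$$
which is the required bound. If equality holds, then $E_n(P)=E_n(Q+\Delta_n)$. By \eqref{eq:terms}, the convex bodies $Q+\Delta_n\subseteq P$ have the same volume, so they coincide.
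\end{proof}

For example, let $X=m\Delta_n\cap\Z^n$ with $m\in\Z_{>0}$. Then $X_0$ and $Y$ are the lattice points of $m\Delta_{n-1}$ and $(m-1)\Delta_n$, and the induction step is Pascal's rule $\binom{m+n}{n}=\binom{m+n-1}{n-1}+\binom{m+n-1}{n}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

\subsection{The inequality part}
\begin{proof}
If $\G(K)=0$, then \eqref{eq:target} holds strictly. Otherwise take $A$ and $X$ from Proposition~\ref{prop:compress} and put $P=\conv X\subseteq A$. Since $a_1\ge\cdots\ge a_n$, we have $a_i\Delta_i\subseteq S\subseteq A$ for every $i$. Proposition~\ref{prop:key} and monotonicity give
\begin{equation}\label{eq:final}
\begin{aligned}
\G(K)=\#X\le F_n(P)&\le\V\Bigl(P+\frac{1}{a_1}S,\ldots,P+\frac{n}{a_n}S\Bigr)\\
&\le\V\Bigl(A+\frac{1}{a_1}A,\ldots,A+\frac{n}{a_n}A\Bigr)
=\vol_n(K)\prod_{i=1}^n\left(1+\frac{i}{a_i}\right).
\end{aligned}
\end{equation}
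This is \eqref{eq:target}.
\end{proof}

\subsection{The equality part}
Let $\mathcal{T}_m$ be the family of simplices $\bt+m\conv(\bo,\bb_1,\ldots,\bb_n)$, where $\bt\in\Z^n$ and $\bb_1,\ldots,\bb_n$ is a basis of $\Z^n$. Any vertex of such a simplex can serve as $\bt$. Its vertices lie in one residue class modulo $m\Z^n$, and it contains no other point of that class. Equality in \eqref{eq:final} will identify $K_n$, and the next lemma leads back to $K$.

\begin{lemma}[Wang--Xue]\label{lem:reverse}
Let $L$ be a convex body and let $T=\sh_{0j}L$. If $m\in\Z_{>0}$, $T\in\mathcal{T}_m$ and $\G(L)=\G(T)$, then $L\in\mathcal{T}_m$.
\end{lemma}

\begin{proof}
The simplex $T$ lies on one side of $H_j$, and $T\cap H_j=\pi_jT=\pi_jL$ has dimension $n-1$. This set is therefore a facet. Let $\bp$ be the opposite vertex and put $\bz=\pi_j\bp\in T$. As $\bp$ is congruent modulo $m\Z^n$ to a point of $H_j$, it is congruent to $\bz$. So $\bz$ is a vertex, and
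$$T=\bz+m\conv(\bo,\bb_1,\ldots,\bb_{n-1},\be_j)$$
for a basis $\bb_1,\ldots,\bb_{n-1}$ of $H_j\cap\Z^n$.

Over a point $\by=\bz+\sum_rt_r\bb_r$ of $\pi_jL$, the chord $\by+[\alpha(\by),\beta(\by)]\be_j$ of $L$ thus has length $\ell(\by)=m-\sum_rt_r$. The convex function $\alpha$ equals the concave function $\beta-\ell$, so it is affine. If $\by$ is integral, then $\ell(\by)$ is an integer and the chord of $T$ has $\ell(\by)+1$ lattice points. The chord of $L$ has as many if $\alpha(\by)\in\Z$, and one fewer otherwise. Since $\G(L)=\G(T)$, the function $\alpha$ is integral at $\bz$ and at every $\bz+\bb_r$. Its affine extension is then integral on $H_j\cap\Z^n$. Hence the shear $\bx\mapsto\bx+\alpha(\pi_j\bx)\be_j$ is an affine bijection of $\Z^n$, and it carries $T$ to $L$.
\end{proof}

\begin{proof}[Equality in Theorem~\ref{thm:main}]
The set $\Delta_n-\Delta_n$ contains $\be_1,\ldots,\be_n$ and lies in $[-1,1]^n$. So for $m\Delta_n$ all the $a_i$ equal $m$, and
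\begin{equation}\label{eq:simplex}
\G(m\Delta_n)=\binom{m+n}{n}=\vol_n(m\Delta_n)\prod_{i=1}^n\left(1+\frac im\right).
\end{equation}
Both sides of \eqref{eq:target} are invariant under affine bijections of $\Z^n$, so every member of $\mathcal{T}_m$ gives equality.

Conversely, assume equality in \eqref{eq:target}, and hence throughout \eqref{eq:final}. Applying \eqref{eq:terms} to the last inequality there, we get $\vol_n(P)=\vol_n(A)=\vol_n(S)$. As $P$ and $S$ lie in $A$, it follows that $P=A=S$. The vertices of $P$ belong to $X$, so the $a_i$ are integers. Furthermore, Proposition~\ref{prop:key} gives $S=Q+\Delta_n$ with $Q\subset\R^n_{\ge0}$. Since $a_1\be_1\in S$, some $\bq\in Q$ has $q_1\ge a_1-1$. Since $\bq+\be_n\in S$,
$$\frac{a_1-1}{a_1}+\frac1{a_n}\le1,$$
that is, $a_1\le a_n$. Thus all the $a_i$ equal one positive integer $m$, and $S=m\Delta_n$.

The body $K_n$ contains $S$ and has the same volume, so $K_n=m\Delta_n$. By \eqref{eq:simplex} and the assumed equality, $\G(K_n)=\G(K)$. All terms of \eqref{eq:chain} are therefore equal, and Lemma~\ref{lem:reverse} shows in turn that $K_{n-1},\ldots,K_0=K$ belong to $\mathcal{T}_m$.
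\end{proof}

\end{document}
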